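\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\So}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Hop}{\mathcal{H}^+}
\DeclareMathOperator{\fix}{fix}

\title[Strong reversibility by pointwise maxima]{Strong reversibility of circle homeomorphisms by pointwise maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Gill, O'Farrell, and Short, of the circle homeomorphisms that are composites of two involutions.
\end{abstract}
\maketitle

\section{Introduction}\label{S: intro}

Let $g$ and $h$ belong to a group. We say that $h$ \emph{reverses} $g$ if $hgh^{-1}=g^{-1}$, or equivalently $ghg=h$. In that case both $h$ and $h^{-1}$ reverse every power of $g$. An element that is reversed by an involution is called \emph{strongly reversible}; here the identity counts as an involution. Such elements are exactly the composites of two involutions, and each of the two factors reverses the composite. For homeomorphisms of the line, strong reversibility was settled by Jarczyk \cite{Ja02} and Young \cite{Yo94}; see also \cite{OF04}. For homeomorphisms of the circle it was settled by Gill, O'Farrell, and Short \cite{GOS}, and the general subject is surveyed in \cite{OS15}. Our aim is to prove the whole classification of \cite{GOS} more simply, using one formula in place of a series of piecewise constructions.

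Write $\So=\R/\Z$, let $\Ho$ be the homeomorphism group of $\So$, and let $\Hop$ be its orientation preserving subgroup. Put $\deg(h)=1$ for $h\in\Hop$, and $\deg(h)=-1$ otherwise. We use $(a,b)$ and $[a,b]$ for the open and closed arcs that run in the positive direction from $a$ to $b$, and $\rho(f)\in[0,1)$ for the rotation number of $f\in\Hop$. Suppose that the fixed point set $\fix(f)$ of $f\in\Hop$ is not empty. The \emph{signature} $\Delta_f$ is then the function that vanishes on $\fix(f)$, and equals $1$ or $-1$ on a component of $\So\setminus\fix(f)$ according as $f$ moves the points of that component forwards or backwards within it.

The classification consists of Theorems~\ref{T: plus}, \ref{T: full}, and \ref{T: minus}, which carry the same numbers in \cite{GOS}. The first is proven in \S\ref{S: plus}.

\begin{theorem}\label{T: plus}
A map $f\in\Hop$ is strongly reversible in $\Hop$ precisely when one of the following holds: $f$ is an involution; or $f$ has a fixed point and $\Delta_f=-\Delta_f\circ h$ for some $h\in\Hop$ with $\rho(h)=\frac12$.
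\end{theorem}

Our tool for the full group $\Ho$ is the next theorem, which is proven in \S\ref{S: max}. It needs no assumption on the dynamics of $f$.

\begin{theorem}\label{T: max}
Let $f\in\Hop$ and let $n$ be a positive integer. If $f^n$ is reversed by an orientation reversing homeomorphism $h$, then $f$ is reversed by an orientation reversing involution.
\end{theorem}

In terms of any lifts $F$ and $H$ of $f$ and $h$ to $\R$, the involution is given by
\begin{equation}\label{E: max}
M(x)=\max\{F^jH^{\epsilon}F^j(x) : 0\le j<n,\ \epsilon=\pm1\}.
\end{equation}
For $n=1$ this is just $\max(H,H^{-1})$.

The next statement requires more notation. When $\rho(f)$ is rational, $n_f$ is the least positive integer such that $f^{n_f}$ has a fixed point. When $\rho(f)$ is irrational, $K_f$ is the minimal set of $f$, and $I_f$ is what remains of $\So$ after the closures of the components of $\So\setminus K_f$ are removed. In this case $w_f$ denotes Poincar\'e's semiconjugacy from $f$ to a rotation, which is recalled in \S\ref{S: background}. We prove the following theorem in \S\ref{S: full}.

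\begin{theorem}\label{T: full}
For $f\in\Hop$, strong reversibility in $\Ho$ is equivalent to the applicable one of these conditions.
\begin{enumerate}
\item[(i)] If $\rho(f)=0$: the equation $\Delta_f=-\deg(h)\cdot\Delta_f\circ h$ holds for some $h\in\Ho$ that either reverses orientation, or lies in $\Hop$ and has $\rho(h)=\frac12$.
\item[(ii)] If $\rho(f)$ is rational and non-zero: some orientation reversing involution reverses $f^{n_f}$.
\item[(iii)] If $\rho(f)$ is irrational: some reflection $z\mapsto c-z$ maps $w_f(I_f)$ onto itself.
\end{enumerate}
\end{theorem}

The last part of the classification is proven in \S\ref{S: minus}.

\begin{theorem}\label{T: minus}
Let $f\in\Ho$ reverse orientation, and let $a$ and $b$ be its two fixed points. Then $f$ is strongly reversible precisely when $f^2$ is reversed by an orientation reversing homeomorphism $h$ that interchanges $a$ and $b$.
\end{theorem}

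We compare our proof with that of \cite{GOS}, which is the only one we have seen. There the orientation reversing involution is assembled arc by arc, separately in each case of Theorem~\ref{T: full}. That takes four auxiliary lemmas, a reduction to rotation number $1/n$, and further cases within each case. It also draws on a conjugacy classification that is quoted without proof and includes a theorem of Markley \cite{Ma70}. Theorem~\ref{T: max} with $n=1$ comes out at the end, as a corollary. We prove Theorem~\ref{T: max} directly, and quote no conjugacy classification. Part (ii) is then immediate, and in parts (i) and (iii) we have only to find a reversing map, which need not be an involution. The separate result of \cite{GOS} on composites of three involutions is not treated here.

The idea of taking a maximum over a finite orbit is borrowed from lattice-ordered groups (see \cite{Gl99} for their theory), where it is well known that if $u^n=v^n$ then the join of the elements $u^jv^{-j}$ conjugates $v$ to $u$. Suprema of lifts are also a familiar source of semiconjugacies between circle actions, a topic surveyed in \cite{Gh01}. The maps $f^jhf^j$ occur already in \cite[\S5]{GOS}, where their restrictions to arcs are glued together. Our contribution is to use \eqref{E: max} instead. We retain two short arguments from \cite{GOS}, which are credited where they occur.

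Section~\ref{S: background} collects standard material, and each later section proves one of the four theorems.

\section{Rotation numbers and signatures}\label{S: background}

We rely only on Poincar\'e's theory of circle homeomorphisms, in the form stated below; see \cite[Chapter 11]{KH95}.

The lifts of elements $h$ of $\Ho$ are the homeomorphisms $H$ of $\R$ with $H(x+1)=H(x)+\deg(h)$. Two lifts of the same map differ by an integer. If an increasing lift $F$ fixes $p$ then it fixes $p+\Z$, so $|F(x)-x|<1$ for all $x$. Therefore \emph{at most one lift of an element of $\Hop$ has a fixed point}.

For $f\in\Hop$ we have $\rho(f^n)=n\rho(f)\pmod 1$, and $\rho(f)=0$ exactly when $f$ has a fixed point. If $f$ has a fixed point, then every other orbit that is not fixed runs monotonically from one end of a component of $\So\setminus\fix(f)$ to the other. In particular, every forward orbit converges to a fixed point. It follows that an involution in $\Hop$ other than the identity has no fixed points, and has rotation number $\frac12$.

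If $\rho(f)$ is irrational, then there is a unique minimal non-empty closed $f$ invariant set $K_f$, and it is either $\So$ or a Cantor set. There is also a continuous monotone map $w_f:\So\to\So$ of degree $1$, unique up to an additive constant, such that
\begin{equation}\label{E: semi}
w_f(f(x))=w_f(x)+\rho(f).
\end{equation}
The fibres of $w_f$ are the single points of $I_f$ and the closures of the components of $\So\setminus K_f$.

The one fact we need about signatures comes from the usual fundamental domain construction; compare \cite{FS55} and \cite[Lemmas 2.1 and 3.1]{GOS}.

\begin{lemma}\label{L: signature}
Let $f\in\Hop$ have a fixed point, and let $h\in\Ho$. If $h$ reverses $f$, then
\begin{equation}\label{E: signature}
\Delta_f=-\deg(h)\cdot\Delta_f\circ h.
\end{equation}
Conversely, if \eqref{E: signature} holds, then $f$ is reversed by a map $k\in\Ho$ that has the same degree as $h$ and agrees with $h$ on $\fix(f)$.
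\end{lemma}
\begin{proof}
Equation \eqref{E: signature} says that $h$ maps $\fix(f)$ onto itself and, for each component $J$ of $\So\setminus\fix(f)$, carries the direction of motion of $f$ on $J$ to that of $f^{-1}$ on $h(J)$. This is certainly so if $h$ reverses $f$.

For the converse, put $k=h$ on $\fix(f)$. For each component $J$ choose $x\in J$ and $y\in h(J)$. Let $A$ be the closed arc of $J$ between $x$ and $f(x)$, and let $B$ be the closed arc of $h(J)$ between $y$ and $f^{-1}(y)$. Choose a homeomorphism $\alpha:A\to B$ with $\alpha(x)=y$. The arcs $f^j(A)$, $j\in\Z$, tile $J$, and the arcs $f^{-j}(B)$ tile $h(J)$. Setting $k=f^{-j}\alpha f^{-j}$ on $f^j(A)$ therefore gives a homeomorphism $J\to h(J)$ with $fkf=k$. Like $h$, it carries the direction of $f$ to that of $f^{-1}$. Thus $h^{-1}k$ fixes $\fix(f)$ pointwise and is an increasing bijection of each $J$, so it belongs to $\Hop$.
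\end{proof}

\section{Proof of Theorem~\ref{T: plus}}\label{S: plus}

\begin{proof}[Proof of Theorem~\ref{T: plus}]
Suppose that $f=\sigma\tau$ for involutions $\sigma,\tau\in\Hop$, and that $f$ is not an involution. Neither $\sigma$ nor $\tau$ is the identity, so they have lifts $U$ and $V$ that move every point forwards by an amount strictly between $0$ and $1$. As $U^2$ and $V^2$ lift the identity, $U^2(x)=V^2(x)=x+1$. If $U<V$ everywhere then $U^2<V^2$, which is false, and $V<U$ is excluded in the same way. Hence $U$ and $V$ agree at some point, which gives a fixed point of $f$. By Lemma~\ref{L: signature} we may take $h=\sigma$.

Conversely, an involution is reversed by the identity, so suppose that $f$ has a fixed point and that $h$ is as in the theorem. The closed set $\fix(f)$ is invariant under $h$, and $\rho(h^2)=0$. Following a forward $h^2$ orbit in $\fix(f)$ to its limit, we find $p\in\fix(f)$ with $h^2(p)=p$. The point $q=h(p)$ lies in $\fix(f)$, and $q\ne p$ because $\rho(h)\neq0$. Lemma~\ref{L: signature} provides $k\in\Hop$ that reverses $f$ and interchanges $p$ and $q$. It therefore interchanges the $f$ invariant arcs $[p,q]$ and $[q,p]$. As in \cite[Theorem 3.2]{GOS}, let $\sigma=k$ on $[p,q]$ and $\sigma=k^{-1}$ on $[q,p]$. This is an involution in $\Hop$, and it reverses $f$ because $k$ and $k^{-1}$ both do.
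\end{proof}

\section{Proof of Theorem~\ref{T: max}}\label{S: max}

We begin on the line.

\begin{lemma}\label{L: max}
Let $F$ be an increasing homeomorphism of $\R$, and let $H$ be a decreasing homeomorphism of $\R$ that reverses $F^n$, where $n\geq 1$. Then the map $M$ of \eqref{E: max} is a decreasing involution that reverses $F$.
\end{lemma}
\begin{proof}
Since $F^nH^\epsilon F^n=H^\epsilon$ for $\epsilon=\pm1$, the map $F^jH^\epsilon F^j$ depends on $j$ only modulo $n$. These maps therefore form a finite set $\mathcal{U}$ of decreasing homeomorphisms, which is permuted both by $U\mapsto FUF$ and by $U\mapsto U^{-1}$. Their maximum $M$ is continuous, strictly decreasing, and onto. As $F$ is increasing,
\[
FMF=\max_{U\in\mathcal{U}}FUF=M.
\]
Next, for any decreasing homeomorphism $U$, the inequalities $y\le U(x)$ and $x\le U^{-1}(y)$ are equivalent. Hence
\begin{align*}
y\le M(x)&\iff y\le U(x)\text{ for some }U\in\mathcal{U}\\
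&\iff x\le U^{-1}(y)\text{ for some }U\in\mathcal{U}\\
&\iff x\le M(y)\\
&\iff y\le M^{-1}(x).
\end{align*}
This holds for all $x$ and $y$, so $M=M^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: max}]
Let $F$ and $H$ be lifts of $f$ and $h$. From $f^nhf^n=h$ we get $(hf^n)^2=h^2$, so $(HF^n)^2$ and $H^2$ lift the same element of $\Hop$. Both have fixed points, since $HF^n$ and $H$ are decreasing, and so they are equal. That is, $F^nHF^n=H$, and Lemma~\ref{L: max} applies. Each map $U$ in \eqref{E: max} satisfies $U(x+1)=U(x)-1$, and hence so does $M$. Therefore $M$ descends to the required involution of $\So$.
\end{proof}

\section{Proof of Theorem~\ref{T: full}}\label{S: full}

\begin{proof}[Proof of Theorem~\ref{T: full} (i)]
Let $\tau$ be an involution that reverses $f$. If $\tau$ is not the identity, then it either reverses orientation or has rotation number $\frac12$, and $h=\tau$ will do, by Lemma~\ref{L: signature}. If $\tau$ is the identity, then $f$ is an involution with a fixed point. So $f$ is the identity, and any reflection will do.

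Conversely, let $h$ be given. If it preserves orientation, apply Theorem~\ref{T: plus}. If not, apply Lemma~\ref{L: signature} and then Theorem~\ref{T: max} with $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: full} (ii)]
The condition is sufficient by Theorem~\ref{T: max}. For necessity, an involution that reverses $f$ also reverses $f^{n_f}$, so we are done unless it preserves orientation. In that case Theorem~\ref{T: plus} shows that $f$ is an involution. Then $f^{n_f}=f^2$ is the identity, which every reflection reverses.
\end{proof}

For part (iii) we argue directly with the fibres of $w_f$. The underlying idea, that these fibres determine $f$ up to conjugacy, is that of Markley's classification \cite{Ma70}.

\begin{proof}[Proof of Theorem~\ref{T: full} (iii)]
Write $w=w_f$ and $\rho=\rho(f)$. Suppose that $h$ reverses $f$. Since $f$ and $f^{-1}$ have the same minimal set, $h$ preserves $K_f$, and hence also $I_f$. By \eqref{E: semi} and the relation $hf=f^{-1}h$, the continuous map $x\mapsto w(x)+w(h(x))$ is $f$ invariant. It therefore takes a constant value $c$ on $K_f$. As $I_f\subset K_f$, we obtain $c-w(I_f)=w(h(I_f))=w(I_f)$.

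Conversely, suppose that $c-w(I_f)=w(I_f)$, and put $A_z=w^{-1}(z)$. The fibres $A_z$ and $A_{c-z}$ are both points or both non-degenerate closed arcs, so there is an order reversing bijection $\alpha_z:A_z\to A_{c-z}$. Choose one point $z$ from each coset of $\Z\rho$ in $\So$, and define
\[
h=f^{-j}\alpha_zf^{-j}\quad\text{on}\quad f^j(A_z)=A_{z+j\rho},\qquad j\in\Z.
\]
Because $\rho$ is irrational, each fibre is listed exactly once. The map $h$ satisfies $fhf=h$, and for every $u\in\So$ it maps $A_u$ onto $A_{c-u}$, reversing order. The fibres lie around $\So$ in the same cyclic order as their labels, since $w$ is monotone of degree $1$. Thus $h$ is a bijection of $\So$ that reverses cyclic order, and so it is an orientation reversing homeomorphism. Now apply Theorem~\ref{T: max} with $n=1$.
\end{proof}

\section{Proof of Theorem~\ref{T: minus}}\label{S: minus}

Here we follow \cite[\S6]{GOS}, except that the involution $\mu$ below is supplied directly by Lemma~\ref{L: max}.

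\begin{proof}[Proof of Theorem~\ref{T: minus}]
Suppose that $f$ is a composite of two involutions, and let $\tau$ be the factor that reverses orientation. Since $\tau$ reverses $f$, it reverses $f^2$ and permutes $\{a,b\}$. If it interchanges $a$ and $b$, take $h=\tau$. Otherwise the involution $\tau f\in\Hop$ fixes $a$, so $f=\tau$. Then $f^2$ is the identity, and we take $h(z)=a+b-z$.

Conversely, let $h$ be given. The map $f$ interchanges the arcs $[a,b]$ and $[b,a]$, whereas $f^2$ and $h$ preserve each of them. Identify $(a,b)$ with $\R$, and apply Lemma~\ref{L: max} to $F=f^2$ and $H=h$, with $n=1$. We obtain an involution $\mu$ of $[a,b]$ that interchanges $a$ and $b$ and satisfies $f^2\mu f^2=\mu$. Let $\tau=\mu$ on $[a,b]$ and $\tau=f\mu f$ on $[b,a]$. The two formulas agree at $a$ and $b$, so $\tau\in\Ho$. It is an involution, because on $[b,a]$ we have $\tau^2=f(\mu f^2\mu)f=ff^{-2}f$. Finally, $f\tau f=f\mu f=\tau$ on $[b,a]$, and $f\tau f=f^2\mu f^2=\tau$ on $[a,b]$. Hence $\tau$ reverses $f$.
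\end{proof}

\begin{thebibliography}{10}

\bibitem{FS55}
N.~J. Fine and G.~E. Schweigert, \emph{On the group of homeomorphisms of an arc}, Ann. of Math. (2) \textbf{62} (1955), 237--253.

\bibitem{Gh01}
\'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem{GOS}
N.~Gill, A.~G. O'Farrell, and I.~Short, \emph{Reversibility in the group of homeomorphisms of the circle}, Bull. Lond. Math. Soc. \textbf{41} (2009), 885--897. Numbered references are to arXiv:0710.3997.

\bibitem{Gl99}
A.~M.~W. Glass, \emph{Partially ordered groups}, World Scientific, 1999.

\bibitem{Ja02}
W.~Jarczyk, \emph{Reversible interval homeomorphisms}, J. Math. Anal. Appl. \textbf{272} (2002), 473--479.

\bibitem{KH95}
A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{Ma70}
N.~G. Markley, \emph{Homeomorphisms of the circle without periodic points}, Proc. London Math. Soc. (3) \textbf{20} (1970), 688--698.

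\bibitem{OF04}
A.~G. O'Farrell, \emph{Conjugacy, involutions, and reversibility for real homeomorphisms}, Irish Math. Soc. Bull. \textbf{54} (2004), 41--52.

\bibitem{OS15}
A.~G. O'Farrell and I.~Short, \emph{Reversibility in dynamics and group theory}, London Math. Soc. Lecture Note Ser. 416, Cambridge University Press, 2015.

\bibitem{Yo94}
S.~W. Young, \emph{The representation of homeomorphisms on the interval as finite compositions of involutions}, Proc. Amer. Math. Soc. \textbf{121} (1994), 605--610.

\end{thebibliography}

\end{document}
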